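\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Subdiffusive spreading and exact finite-size mobility edges in mosaic Wannier-Stark lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized eigenstates are usually taken to signal the absence of transport. In the mosaic Wannier-Stark lattice, extended and localized states coexist in finite samples, but the infinite lattice has a complete set of localized eigenstates. Here we prove that the infinite lattice nevertheless spreads every finitely supported wave packet, for any field and any mosaic period $\kappa\ge2$. The mean square displacement grows as $t^{5/6}$ from an unmodulated site and as $t^{1/6}$ from a modulated one. Without time averaging, we obtain the leading asymptotics of all growing moments, prefactors included, and the limiting profile, which is governed by Kepler's equation. For an arbitrary periodic background we give a necessary and sufficient condition for dynamical localization. We also locate the pseudo mobility edges of a long finite chain exactly and show that a fraction $(\kappa-1)/2\kappa$ of its states span the sample.
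\end{abstract}

\maketitle

Disorder can stop a quantum particle by localizing its eigenstates~\cite{Anderson}, and a uniform force does the same in a clean single-band chain~\cite{Wannier}. When only part of the spectrum is localized, the dividing energy is a mobility edge (ME). Exact MEs arise in one dimension in mosaic lattices, where a quasiperiodic potential acts on every $\kappa$th site~\cite{Wang}. Localization of the eigenstates is, however, weaker than dynamical localization, which requires all moments of a wave packet to stay bounded~\cite{delRio}. Random dimer and polymer chains transport through states near isolated critical energies~\cite{Dunlap,JSS}. So do random mosaic chains, whose time-averaged transport exponents for $\kappa=2$ were recently determined by Nakano and Xia~\cite{NX}.

The disorder-free version, with a Stark potential on every $\kappa$th site, was proposed as a model with an exact ME~\cite{Dwiputra}. Longhi solved it with Bessel functions and showed that the infinite lattice has no ME: its levels are localized and accumulate at $\kappa-1$ isolated energies~\cite{Longhi}. Gao \emph{et al.} observed coexisting extended and localized states in an array of 11 waveguides and estimated a pseudo ME, which tends to twice the hopping in long chains~\cite{Gao}. Wei \emph{et al.} found the critical energies for $\kappa=2$ at fixed total potential drop~\cite{Wei}. A true ME has since been reported for a different lattice with additional couplings~\cite{Qi}. We know of no published determination of the long-time dynamics of the mosaic chain itself. Reference~\cite{NX} mentions an unpublished manuscript on anomalous transport in mosaic Stark operators. We have not seen it, and it may overlap with our results, in particular the growth exponents.

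In this Letter, we show that the coexistence of conducting and localized components survives in the dynamics of the infinite lattice, and we determine that dynamics exactly at long times. We also find which periodic backgrounds allow it, and we replace the estimate of Ref.~\cite{Gao} by sharp finite-size edges for every $\kappa$. All results are analytical and are proved in the Supplemental Material below.

We study the single-particle Hamiltonian
\begin{equation}
H=-\sum_n J_n\left(c_n^\dagger c_{n+1}+\text{H.c.}\right)+\sum_n (U_n+\epsilon_n)c_n^\dagger c_n ,
\end{equation}
where $\epsilon_n=Fn$ if $\kappa$ divides $n$ and $\epsilon_n=0$ otherwise, with $F>0$ and $\kappa\ge2$. The hoppings $J_n>0$ and the real background $U_n$ have period $\kappa$. The \emph{uniform chain}, $J_n=J$ and $U_n=0$, is the model of Refs.~\cite{Dwiputra,Longhi,Gao}.

The modulated sites cut the lattice into identical segments of $\kappa-1$ sites. Let $E_1<\dots<E_{\kappa-1}$ be the energies of an isolated segment and $g_q(r)$ its real normalized modes. Their couplings to the adjacent modulated sites, $\alpha_q=J_0g_q(1)$ and $\beta_q=J_{\kappa-1}g_q(\kappa-1)$, are nonzero. They define an energy scale and an eccentricity,
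\begin{equation}
a_q=\frac{\alpha_q^2+\beta_q^2}{\kappa F},\qquad
e_q=\frac{2|\alpha_q\beta_q|}{\alpha_q^2+\beta_q^2}\le1 .
\end{equation}
We call a mode \emph{critical} if $e_q=1$. In the uniform chain all modes are critical, with $k_q=\pi q/\kappa$, $E_q=-2J\cos k_q$ and $a_q=4J^2\sin^2k_q/(\kappa^2F)$.

We begin with the uniform chain on the sites $n=1,\dots,L$, where $L=\kappa M-1$ as in the experiment, and let $M\to\infty$ at fixed $F$. Whether a normalized eigenstate $\varphi$ of energy $E$ connects the two ends is measured by its inverse decay length $\gamma=-L^{-1}\ln|\varphi(1)\varphi(L)|$~\cite{Thouless}. The spanning states occupy the $\kappa-1$ windows
\begin{equation}\label{window}
E_q-W_q\le E\le E_q,\qquad W_q=\frac{8J^2\sin^2k_q}{\kappa F(L+1)} .
\end{equation}
Precisely, an interval of $L$-independent length just above each $E_q$ contains no levels, and $\gamma\to\infty$ whenever $L\min_q|E-E_q|\to\infty$. In the remaining case, $(E_q-E)/W_q\to\lambda\in[0,\infty)$, we have
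\begin{equation}\label{gamma}
\gamma\to\begin{cases}0,&\lambda\le1,\\[2pt]
\dfrac1\kappa\displaystyle\int_{1/\lambda}^1\arccosh(2\lambda x-1)\,dx,&\lambda>1.\end{cases}
\end{equation}
The limit vanishes at the edge as $\frac{4}{3\kappa}(\lambda-1)^{3/2}$. For $0<\lambda<1$ the inverse participation ratio $\sum_n|\varphi(n)|^4$ is $O(1/L)$, while for $\lambda>1$ the state is exponentially small beyond $n\simeq L/\lambda$. The number of levels in $[E_q-\lambda W_q,E_q]$ is
\begin{equation}\label{count}
\frac M\pi\int_0^1\arccos\left[\max(1-2\lambda x,-1)\right]dx+o(M).
\end{equation}
At $\lambda=1$ this is $M/2+o(M)$. The windows therefore shrink as $1/L$ but hold a fraction $(\kappa-1)/2\kappa$ of all states, whatever the field. For $\kappa=2$, Eq.~\eqref{window} agrees with the limit of large potential drop of the edge in Ref.~\cite{Wei}.

We now turn to the infinite lattice with any periodic background. Let $\psi(0)$ be normalized and finitely supported, let $\psi(t)=e^{-iHt}\psi(0)$, and write $\langle|n|^p\rangle_t=\sum_n|n|^p|\psi_n(t)|^2$. Throughout, $C$ and $c$ denote positive constants independent of $n$ and $t$. Our main result is the following alternative.

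(i) If no mode is critical, then $\sup_t|\psi_n(t)|\le Ce^{-c|n|}$.

(ii) If some mode is critical, no such $\psi(0)$ is dynamically localized. It has a threshold
\begin{equation}\label{pc}
p_c\in\{\tfrac13+2j,\ \tfrac53+2j:\ j=0,1,2,\dots\}
\end{equation}
and weights $A_q\ge0$ on the critical modes, not all zero, such that as $t\to\infty$
\begin{equation}\label{moments}
\langle|n|^p\rangle_t=\begin{cases}O(1),&0<p<p_c,\\
[K+o(1)]\ln t,&p=p_c,\\
[C_p+o(1)]\,t^{(p-p_c)/2},&p>p_c.\end{cases}
\end{equation}
The threshold and weights are given by Eq.~\eqref{overlap}, and every value in Eq.~\eqref{pc} occurs. To state the prefactors, define the continuous $2\pi$-periodic function $h$ through Kepler's equation at eccentricity one,
\begin{equation}\label{kepler}
\theta=\eta-\sin\eta,\qquad h(\theta)=1-\cos\eta .
\end{equation}
Then
\begin{align}
C_p&=\kappa^p\sum_qA_q\,a_q^{(p-p_c)/2}\int_0^\infty\frac{h(\theta)^p\,d\theta}{\theta^{1+(p-p_c)/2}},\label{Cp}\\
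K&=\kappa^{p_c}\sum_qA_q\int_0^{2\pi}h(\theta)^{p_c}\,\frac{d\theta}{2\pi}.
\end{align}

In case (ii) we also obtain the shape of the packet. For every continuous, polynomially bounded $\Phi$ that vanishes near zero,
\begin{multline}\label{profile}
\lim_{t\to\infty}t^{p_c/2}\sum_n\Phi(n/\sqrt t)\,|\psi_n(t)|^2\\
=\sum_qA_q\int_{-\infty}^\infty\Phi\!\left(\kappa y\,h(a_q/y^2)\right)\frac{dy}{|y|^{1+p_c}} .
\end{multline}
Each mode with $A_q>0$ thus has a sharp front at $|n|=x_*\kappa\sqrt{a_qt}$, where $x_*=\max_{\theta>0}h(\theta)/\sqrt\theta\approx1.36$. The weight at distances of this order decays as $t^{-p_c/2}$, which reconciles the growing moments with a pure point spectrum. Behind the front the packet leaves a stationary algebraic tail. For every $\varepsilon>0$, uniformly in $t^\varepsilon\le\ell\le t^{1/2-\varepsilon}$,
\begin{equation}\label{tail}
\mathcal P_t(\ell)\equiv\sum_{|n|>\ell}|\psi_n(t)|^2=\left[\frac{2K}{p_c}+o(1)\right]\ell^{-p_c}.
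\end{equation}

These laws have a simple interpretation. Levels accumulate at a critical energy as $E_q-a_q/\nu$, with integer $\nu$, so their spacing is $a_q/\nu^2$. A superposition of levels near $\nu$ performs a Bloch oscillation along the cycloid $n=\kappa\nu\,h(a_qt/\nu^2)$. At eccentricity one every such orbit touches the origin, where the eigenstate has an Airy edge. A local excitation therefore populates arbitrarily large orbits with algebraically small weight. For $e_q<1$ the large orbits miss the origin, and their weight is exponentially small.

For a single-site excitation of the uniform chain at $n_0$, the parameters are
\begin{equation}\label{site}
\begin{aligned}
\kappa\nmid n_0:&\quad p_c=\tfrac13,\quad A_q=B_1^2\sin^2(n_0k_q)/\kappa,\\
\kappa\mid n_0:&\quad p_c=\tfrac53,\quad A_q=B_0^2\,a_q/(\kappa F),
\end{aligned}
\end{equation}
with $B_0=2^{1/3}\mathrm{Ai}(0)$ and $B_1=-2^{2/3}\mathrm{Ai}'(0)$. The mean square displacement grows as $t^{5/6}$ and $t^{1/6}$, respectively. The second case includes the strong-field excitations that overlap almost perfectly with a Wannier-Stark ladder state~\cite{Gao}, although the asymptotic regime may set in very late for them.

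The criterion $e_q=1$ holds for every mode of a background that is reflection symmetric about the modulated sites. It fails exactly when $E_q$ lies inside an open gap of the field-free lattice, which parallels gap-protected localization in disordered mosaic lattices~\cite{Longhi24}. For $\kappa=2$ we have $e_1=2J_0J_1/(J_0^2+J_1^2)$, so any dimerization of the hopping restores dynamical localization.

In conclusion, the mosaic Wannier-Stark lattice has no ME in the thermodynamic limit, yet it is not dynamically localized. A finite fraction of the states of a long chain span the sample, and in the infinite chain a front advances as $\sqrt t$ with an exactly known profile. A photonic test would need longer arrays than those of Ref.~\cite{Gao}. For $\kappa=2$ it could look for the front at $|n|\approx2.7J\sqrt{t/F}$ and for its arrest when the waveguide couplings are dimerized.

\onecolumngrid
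\bigskip
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{I. Eigenstates of the infinite lattice}

\emph{Exact solution.} We first extend Longhi's solution~\cite{Longhi} to a periodic background. Put $f=\kappa F$, and let $|q,m\rangle$ be the mode $g_q$ on the segment between $\kappa m$ and $\kappa(m+1)$. Suppose that $E\notin\{E_q\}$ and that $\psi$ solves the Schr\"odinger equation on the segments. With $u_m=\psi_{\kappa m}$,
\begin{equation}\label{seg}
\langle q,m|\psi\rangle=\frac{\alpha_qu_m+\beta_qu_{m+1}}{E_q-E}.
\end{equation}
On the modulated sites we then have
\begin{equation}\label{rec}
[(H-E)\psi]_{\kappa m}=f\left[(m-N)u_m-\frac z2(u_{m+1}+u_{m-1})\right],
\end{equation}
where
\begin{equation}\label{Nz}
N(E)=\frac{E-U_0}{f}+\sum_q\frac{a_q}{E_q-E},\qquad z(E)=\frac2f\sum_q\frac{\alpha_q\beta_q}{E_q-E}.
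\end{equation}
Dropping the field term $mu_m$ gives the Bloch dispersion $\cos\kappa k=-N/z$. Its modulus at $E_q$ is $1/e_q$, which proves the statement about gaps in the main text.

In terms of $\hat u(\eta)=\sum_mu_me^{im\eta}$, the eigenvalue equation is $(-i\partial_\eta-N)\hat u=z\cos\eta\,\hat u$. Its solution $\hat u=e^{i(N\eta+z\sin\eta)}$ is periodic exactly when $N(E)=\nu$ is an integer. In that case $u_m=\cJ_{m-\nu}(z)$ is a Bessel function and $\sum_mu_m^2=1$.

These eigenstates are complete. Let $P$ project on the modulated sites, and let $H_0$ be $H$ with the bonds at those sites removed. Then $T=H-H_0$ is bounded and equals $PT+TP$. Since $(H_0-i)^{-1}P$ is compact, the resolvent identity shows that $(H-i)^{-1}P$ is compact, and then that $(H-i)^{-1}-(H_0-i)^{-1}$ is compact. By Weyl's theorem the essential spectrum is $\{E_q\}$, so the spectrum is countable and pure point.

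No $E_q$ is an eigenvalue. At that energy the segment equation gives $\alpha_qu_m+\beta_qu_{m+1}=0$, and a two-sided geometric sequence in $\ell^2$ vanishes. Hence $\psi=\sum_mw_m|q,m\rangle$. The equation on the modulated sites then gives $\alpha_qw_m+\beta_qw_{m-1}=0$, so $w=0$ too.

The function $N$ increases from $-\infty$ to $\infty$ on each of the $\kappa$ intervals bounded by its poles. Each integer $\nu$ therefore labels $\kappa$ simple levels. For large $|\nu|$, one of them is a ladder level, with $E\simeq f\nu$ and $z\to0$. Since $1/N$ is an analytic local coordinate at $E_q$, the others are
\begin{equation}\label{levels}
E_{q\nu}=E_q-\frac{a_q}{\nu}+O(\nu^{-2}),\qquad
\zeta\equiv\sigma_qz=e_q\nu+d_q+O(\nu^{-1}).
\end{equation}
Here $\sigma_q=\sgn(\alpha_q\beta_q)$, $d_q$ is a real constant, and both expansions converge in $1/\nu$.

\emph{Critical levels.} Let $e_q=1$, so that $\beta_q=\sigma_q\alpha_q$. Up to an overall sign, $u_m=(-\sigma_q)^mv_m$ with
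\[
v_m=\cJ_{\nu-m}(\zeta),\qquad \hat v=e^{i(\nu\eta-\zeta\sin\eta)} .
\]
Multiply the eigenvector by $(E_q-E)/(\sqrt2\,\alpha_q)$. By Eq.~\eqref{seg}, its amplitude on $|q,m\rangle$ becomes $(-\sigma_q)^m(v_m-v_{m+1})/\sqrt2$, and all its other components have total norm $O(1/|\nu|)$. Replacing $\zeta$ by $\nu+d_q$ changes $v$ by $O(1/|\nu|)$ in norm. We therefore define $\chi_{q\nu}=\sum_m(-\sigma_q)^mw_m|q,m\rangle$ by
\begin{equation}\label{chi}
\hat w(\eta)=\frac{1-e^{-i\eta}}{\sqrt2}\,e^{-id_q\sin\eta}\,e^{i\nu\theta(\eta)},
\end{equation}
with $\theta(\eta)$ as in Eq.~\eqref{kepler}. The link between $\cJ_\nu(\nu)$ and Kepler's equation is classical~\cite{Watson}. What matters here is that $|\hat w|^2=1-\cos\eta=d\theta/d\eta$, so the $\chi_{q\nu}$ are \emph{exactly orthonormal}. The normalization of the rescaled eigenvector thus changes it by a factor $1+O(1/|\nu|)$, and the normalized eigenvector obeys
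\begin{equation}\label{close}
\|\varphi_{q\nu}-\chi_{q\nu}\|\le C/|\nu| .
\end{equation}

\emph{Overlaps.} We use the standard asymptotics $\cJ_\nu(\nu)\sim B_0\nu^{-1/3}$ and $\cJ_\nu'(\nu)\sim B_1\nu^{-2/3}$ as $\nu\to+\infty$~\cite{Watson}. Bessel's equation gives $\cJ_\nu''(x)=O(1/\nu)$ for $x=\nu+O(1)$, so both remain valid at $x=\zeta$. Negative $\nu$ is covered by $\cJ_{-\nu}(-x)=\cJ_\nu(x)$. Moreover $v_1-v_0=\cJ_\nu'(\zeta)+O(1/|\nu|)$, and the recurrence gives $v_{m+1}-2v_m+v_{m-1}=O(1/|\nu|)$ at fixed $m$. Hence, at fixed $m$,
\[
v_m\sim B_0|\nu|^{-1/3},\qquad v_{m+1}-v_m\sim\sgn(\nu)B_1|\nu|^{-2/3}.
\]
Using $2\alpha_q^2=fa_q$, we obtain for $1\le r<\kappa$
\begin{equation}\label{local}
\varphi_{q\nu}(\kappa m)=\pm\left[B_0\sqrt{a_q/f}+o(1)\right]|\nu|^{-4/3},\qquad
\varphi_{q\nu}(\kappa m+r)=\pm\left[\frac{B_1g_q(r)}{\sqrt2}+o(1)\right]|\nu|^{-2/3}.
\end{equation}
The signs depend on $\nu$ only through $\sgn\nu$.

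For a general initial state we use the two-polynomial bookkeeping of Nakano and Xia~\cite{NX}. Iterating the Schr\"odinger equation from the sites $0$ and $1$ gives
\[
\langle\varphi|\psi(0)\rangle=P_0(E)\varphi(0)+P_1(E)\varphi(1)
\]
for every real eigenvector $\varphi$ of energy $E$, where $P_0$ and $P_1$ are polynomials determined by $\psi(0)$. By completeness they are not both zero. Let $j_{0q}$ and $j_{1q}$ be their orders of vanishing at $E_q$, taken infinite for a zero polynomial. The two terms scale as $|\nu|^{-4/3-j_{0q}}$ and $|\nu|^{-2/3-j_{1q}}$. These powers never coincide, so the terms cannot cancel at leading order. Thus, as $\nu\to\pm\infty$,
\begin{equation}\label{overlap}
\langle\varphi_{q\nu}|\psi(0)\rangle=\frac{\Omega_{q,\pm}+o(1)}{|\nu|^{(1+p_c)/2}},\qquad
p_c=\min_{q:\,e_q=1}\min\left\{\tfrac53+2j_{0q},\tfrac13+2j_{1q}\right\},\qquad A_q=|\Omega_{q,+}|^2=|\Omega_{q,-}|^2 ,
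\end{equation}
and $A_q>0$ for the modes attaining the minimum. The states $\prod_q(H-E_q)^j|n\rangle$ with $n=0,1$ realize all values in Eq.~\eqref{pc}. Equation~\eqref{site} follows from Eq.~\eqref{local} with $g_q(r)=\sqrt{2/\kappa}\,\sin rk_q$.

All other levels, which we call noncritical, have $|z|\le e|\nu|+C$ for some fixed $e<1$. Shifting the contour in Bessel's integral gives $|\cJ_j(z)|\le e^{-|j|y+|z|\sinh y}$ for every $y>0$. Choose $y$ with $y/\sinh y>e$. The eigenvector with $u_m=\cJ_{m-\nu}(z)$ has norm at least one, and the factors $1/|E_q-E|$ in Eq.~\eqref{seg} are at most $C(1+|\nu|)$. Hence
\begin{equation}\label{noncrit}
|\langle\varphi|\psi(0)\rangle|\le Ce^{-c|\nu|}\qquad\text{for noncritical levels.}
\end{equation}

\section*{II. The finite chain}

Take the uniform chain with $J=1$ and $u_0=u_M=0$, and write $E=-2\cos k$. Solving each segment with sines gives $z=2\sin k/(f\sin\kappa k)$ and $N=-z\cos\kappa k$. Near $E_q$, put $k=k_q+\delta$ and $u_m=(-1)^{qm}v_m$. The eigenvalue equation becomes
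\begin{equation}\label{fin}
v_{m+1}+v_{m-1}=2b_mv_m,\qquad b_m=\cos\kappa\delta-\frac m\zeta,\qquad
\zeta=-\frac{2\sin k}{f\sin\kappa\delta}\simeq\frac{a_q}{E_q-E}.
\end{equation}
The eigenvector is proportional to
\begin{equation}\label{phit}
\tilde\varphi(\kappa m+r)=(-1)^{qm}\left[v_{m+1}\sin rk-v_m\sin(rk-\kappa\delta)\right],\qquad 0\le r<\kappa .
\end{equation}
Since $W_q=2a_q/M$, the limit $(E_q-E)/W_q\to\lambda$ gives $b_m=1-2\lambda m/M+o(1)$, uniformly in $m\le M$.

\emph{Counting levels.} By Eq.~\eqref{rec}, the Schur complement of $H-E$ on the modulated sites is unitarily equivalent to $-f\zeta\mathcal B$. Here $\mathcal B$ is the tridiagonal matrix of size $M-1$ with diagonal $b_m$ and off-diagonal entries $-1/2$. The number of levels below $E$ equals the number of segment levels below $E$ plus the number of negative eigenvalues of the Schur complement.

For $0<\delta<\delta_0$, with $\delta_0$ independent of $M$, we have $\zeta<0$ and $b_m\ge b_1>1$. The complement is then positive, and exactly $qM$ levels lie below $E$. This proves the gap above $E_q$.

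For small $\delta<0$ it follows that the number of levels in $[E,E_q]$ is one plus the number of nonpositive eigenvalues of $\mathcal B$. As in Ref.~\cite{KMS}, cut $\mathcal B$ into blocks of length about $\sqrt M$, a change of rank $O(\sqrt M)$. Then make the diagonal constant on each block, a change of norm $o(1)$. A block of length $s$ and diagonal $b$ has eigenvalues $b-\cos[\pi j/(s+1)]$, $j=1,\dots,s$. Summing over the blocks gives Eq.~\eqref{count}.

\emph{Decay length near $E_q$.} At $E=E_q$ the eigenvector is $\sin nk_q$, and $\gamma\to0$. Now let $\delta<0$ and $v_1=1$. We use a discrete form of Sonin's argument~\cite{Szego}. Set
\[
\Delta_m=v_{m+1}-v_m,\qquad s_m=v_{m+1}+v_m,\qquad \tau_m=\frac{1-b_m}{1+b_m}.
\]
Equation~\eqref{fin} implies
\[
Q_m\equiv\Delta_{m-1}^2+\tau_ms_{m-1}^2=\Delta_m^2+\tau_ms_m^2 .
\]
As long as $b_{m+1}>-1$, we have $0<\tau_m<\tau_{m+1}$, and therefore
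\begin{equation}\label{sonin}
Q_m\le Q_{m+1}\le(\tau_{m+1}/\tau_m)\,Q_m .
\end{equation}
Let $m_*$ be the largest $m\le M$ with $b_m\ge-1+1/M$. For $m\le m_*$ we have $\tau_m/\tau_1\le2M^2$, so $1\le Q_m\le4M^2$. Thus $|v_m|\le2M^2$ in this range, and the length of $(v_{m_*-1},v_{m_*})$ lies between two fixed powers of $M$.

The same bounds hold, up to constants, at $m_\dagger=\min(m_*+2,M)$, because the transfer matrices are bounded and have determinant one. If $m_*<M$, then $1/\zeta\ge1/M$, so $b_m\le-1$ for $m_\dagger\le m<M$. On that range the ratios $\varrho_m=-v_{m-1}/v_m$ obey
\[
\varrho_m=2|b_m|-1/\varrho_{m+1},\qquad 1/\varrho_M=0,\qquad\text{so that}\qquad 1\le\varrho_m\le2|b_m| .
\]
Where $|b_m|$ is bounded away from one, this recursion is a uniform contraction. Hence $\ln\varrho_m\to\arccosh(2\lambda x-1)$ when $m/M\to x\in(1/\lambda,1)$. It follows that
\[
\ln\|\tilde\varphi\|=O(\ln M),\qquad \ln|v_{M-1}|=-\sum_{m=m_\dagger}^{M-1}\ln\varrho_m+O(\ln M),
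\]
with $m_\dagger/M\to\min(1,1/\lambda)$. Since $|\tilde\varphi(1)|=\sin k$ and $|\tilde\varphi(L)|=|v_{M-1}|\sin k$, dominated convergence gives Eq.~\eqref{gamma}. The same ratios give the exponential decay beyond $n\simeq L/\lambda$.

\emph{Participation ratio.} Let $0<\lambda<1$, so that $m_*=M$. By Eq.~\eqref{sonin}, $\Delta_m^2\le Q_M$ and hence $|v_m|\le M\sqrt{Q_M}$. Equation~\eqref{phit} gives $\tilde\varphi(\kappa m+r)=\pm\Delta_m\sin rk+O(|v_m|/M)$, so $\max|\tilde\varphi|^2\le CQ_M$.

For $M/2\le m<M$, $\tau_m$ lies between positive constants and $v_m=(\Delta_{m-1}-\Delta_m)/[2(1-b_m)]$. In this range, therefore, $v_m^2\le CQ_M$ and
\[
cQ_M\le Q_m\le C(\Delta_{m-1}^2+\Delta_m^2).
\]
Summing over the sites with $r=1$ gives $\|\tilde\varphi\|^2\ge cMQ_M$. Thus $\sum_n|\varphi(n)|^4\le\max|\varphi|^2\le C/L$.

\emph{Energies far from every $E_q$.} If $L\min_q|E-E_q|\to\infty$, then $z=o(M)$ by Eq.~\eqref{Nz}. Fix $D>1$. The indices with $|m-N|\ge D|z|$ form an initial and a final stretch of the chain, possibly empty, of total length $M-o(M)$. Induction from $u_0=0$ gives $|u_{m+1}|\ge D|u_m|$ on the first. Induction from $u_M=0$ gives $|u_{m-1}|\ge D|u_m|$ on the second. For a normalized state $|u_m|\le1$, so
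\[
|\varphi(1)\varphi(L)|=(fz/2)^2|u_1u_{M-1}|\le D^{-M+o(M)} .
\]
As $D$ is arbitrary, $\gamma\to\infty$.

\section*{III. Bounds on the wave packet}

We return to the infinite lattice with a general background. For all complex $E\notin\{E_q\}$, Eq.~\eqref{Nz} gives $|z|\le|N|+C$ and $1/|E-E_q|\le C(1+|N|)$. Let $R$ be a large integer and $|N(E)|\le R+\frac12$. Suppose that $\phi\in\ell^2$ solves $(H-E)\phi=0$ outside the support of $\psi(0)$.

For $|m|\ge4R$ we have $|m-N|\ge2|z|$, so $|u_m|\le(|u_{m+1}|+|u_{m-1}|)/4$. Thus $\sup_{|j|\ge m}|u_j|$ is at least halved each time $m$ increases by one. Together with Eq.~\eqref{seg}, this gives
\begin{equation}\label{decay}
|\phi_n|\le CR\,2^{4R-|n|/\kappa}\|\phi\|\le Ce^{-c|n|}\|\phi\|\qquad\text{for }|n|\ge8\kappa R,
\end{equation}
with constants independent of $R$ and $E$. In particular, the $O(R)$ levels with $|\nu|\le R$ contribute at most $Ce^{-c|n|}$ to $\psi_n(t)$ for $|n|\ge8\kappa R$, at all times.

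If no mode is critical, we take $R=\lfloor|n|/8\kappa\rfloor$ and use Eq.~\eqref{noncrit} for the remaining levels. This proves statement (i).

From now on some mode is critical. By Eqs.~\eqref{overlap} and \eqref{noncrit}, the levels with $|\nu|>R$ have total weight at most $CR^{-p_c}$. Taking $R=\lfloor\ell/8\kappa\rfloor$ gives
\begin{equation}\label{apriori}
\mathcal P_t(\ell)\le C\ell^{-p_c}\qquad\text{for all }t\text{ and }\ell>0 .
\end{equation}

To bound the packet beyond the front we use a contour integral, as in Ref.~\cite{DT}. The levels $E_{q\nu}$ with $|\nu|>R$ contribute
\[
\frac1{2\pi i}\oint_\Gamma e^{-iEt}(E-H)^{-1}\psi(0)\,dE ,
\]
where $\Gamma$ is the small loop $|N(E)|=R+\frac12$ around $E_q$. The coordinate $1/N$ is bi-Lipschitz near $E_q$. So $\Gamma$ has length $O(1/R)$, lies within $C/R$ of $E_q$, and stays at distance at least $c/R^2$ from the spectrum. We apply Eq.~\eqref{decay} to $\phi=(E-H)^{-1}\psi(0)$ with $R=\lfloor|n|/8\kappa\rfloor$. For large $|n|$ this gives $|\psi_n(t)|\le C\exp(Ct/|n|-c|n|)$. Hence, for some constant $K_0$,
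\begin{equation}\label{cone}
|\psi_n(t)|\le Ce^{-c|n|}\qquad\text{for }|n|\ge K_0\sqrt t,\quad t\ge1 .
\end{equation}

\section*{IV. The long-time limit}

In this section $q$ runs over the critical modes. We treat two choices of the length scale $\ell=\ell(t)$ together. To each we attach a measure in the variables $y\ne0$ and $\theta$ modulo $2\pi$:
\[
\text{(a)}\quad\ell=\sqrt t,\quad d\mu_q=\delta(\theta-a_q/y^2)\,dy\,d\theta;\qquad\quad
\text{(b)}\quad t^\varepsilon\le\ell\le t^{1/2-\varepsilon},\quad d\mu_q=\frac{dy\,d\theta}{2\pi}.
\]

\emph{Step 1: phases.} For every integer $j$ and every continuous $G$ of compact support in $y\ne0$,
\begin{equation}\label{phases}
\frac1\ell\sum_\nu G(\nu/\ell)\,e^{it(E_{q,\nu+j}-E_{q\nu})}\to\int G(y)\,e^{ij\theta}\,d\mu_q .
\end{equation}
In case (a), Eq.~\eqref{levels} shows that the phase is $ja_q/y^2+O(t^{-1/2})$ with $y=\nu/\ell$, so the left side is a Riemann sum. It is also a Riemann sum in case (b) with $j=0$.

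In case (b) with $j\ne0$, the $r$th derivative of the phase in $\nu$ is comparable to $\Lambda\ell^{-r}$ for every $r\ge1$, by Eq.~\eqref{levels}. Here $\Lambda=t/\ell^2$ satisfies $t^{2\varepsilon}\le\Lambda\le\ell^{1/\varepsilon}$. We use van der Corput's estimate~\cite{GK}. If these derivative bounds hold for $r=1,\dots,s$, with $s\ge2$, on a subinterval of $(\ell,2\ell]$, then the exponential sum over that subinterval is at most
\[
C\ell\left[(\Lambda\ell^{-s})^{1/(2^s-2)}+\Lambda^{-1}\right].
\]
For $s>1+1/\varepsilon$ this is $o(\ell)$. Splitting the support of $G$ into dyadic pieces and approximating $G$ by step functions proves Eq.~\eqref{phases}.

\emph{Step 2: model packets.} Consider finite sums $G_q(y,\theta)=\sum_jG_{qj}(y)e^{ij\theta}$, with coefficients as in Step 1, and define
\[
\Psi[G]=\ell^{-1/2}\sum_{q,\nu,j}G_{qj}(\nu/\ell)\,e^{-iE_{q\nu}t}\chi_{q,\nu+j}.
\]
Orthonormality of the $\chi_{q\nu}$ and Eq.~\eqref{phases} give
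\begin{equation}\label{iso}
\langle\Psi[G]|\Psi[G']\rangle\to\sum_q\int\overline{G_q}\,G_q'\,d\mu_q\equiv\langle G,G'\rangle_\mu .
\end{equation}
In the Fourier representation~\eqref{chi}, multiplication by $e^{ij\theta}$ maps $\chi_{q\nu}$ to $\chi_{q,\nu+j}$. It therefore maps $\Psi[G]$ exactly to $\Psi[e^{ij\theta}G]$.

The position operator $X$ acts as $-i\kappa\,\partial_\eta$ plus a bounded operator. Differentiating Eq.~\eqref{chi} gives $X\chi_{q\nu}=\kappa\nu\,h(\theta)\chi_{q\nu}+O(1)$ in norm. The sum defining $\Psi[G]$ has $O(\ell)$ terms with coefficients $O(\ell^{-1/2})$, so
\[
(X/\ell)\,\Psi[G]=\kappa\,h(\theta)\,\Psi[yG]+O(\ell^{-1/2}).
\]
Put $x=\kappa y\,h(\theta)$. Approximating $h$ uniformly by trigonometric polynomials and using Eq.~\eqref{iso}, we find for nonreal $\xi$
\[
\|(X/\ell-\xi)\Psi[G']-\Psi[G]\|\to\|(x-\xi)G'-G\|_\mu .
\]
We can choose $G'$ uniformly as close as we wish to $G/(x-\xi)$, with support in a fixed compact set. Since $\|(X/\ell-\xi)^{-1}\|\le1/|\mathrm{Im}\,\xi|$, it follows that
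\[
\langle\Psi[G]|(X/\ell-\xi)^{-1}|\Psi[G]\rangle\to\langle G,(x-\xi)^{-1}G\rangle_\mu .
\]
Convergence of these Stieltjes transforms and of the total masses implies weak convergence of the measures. So for every bounded $\Phi$ that is continuous at $x(y,\theta)$ for $\mu_q$-almost all $(y,\theta)$,
\begin{equation}\label{weak}
\langle\Psi[G]|\Phi(X/\ell)|\Psi[G]\rangle\to\langle G,\Phi(x)G\rangle_\mu .
\end{equation}

\emph{Step 3: the true packet.} Let $\Phi$ also vanish for $|x|\le d$, where $d>0$, and put $y_0=d/16\kappa$. Choose a continuous cutoff $0\le\vartheta(y)\le1$, compactly supported in $y\ne0$ and equal to one for $y_0\le|y|\le Y$. We split the eigenfunction expansion of $\psi(t)$ into three parts.

The first part consists of the critical levels, weighted by $\vartheta(\nu/\ell)$. By Eqs.~\eqref{close} and \eqref{overlap}, $\ell^{p_c/2}$ times this part equals $\Psi[G]+o(1)$ in norm, where
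\[
G_q=\vartheta(y)\,\Omega_{q,\sgn y}\,|y|^{-(1+p_c)/2}.
\]
Indeed, replacing $\varphi_{q\nu}$ by $\chi_{q\nu}$ costs $O(\ell\cdot\ell^{-1/2}\cdot\ell^{-1})$, and the error in the coefficients is $o(1)$ by orthonormality.

The second part consists of the noncritical levels and of what remains of the critical levels with $|\nu|<y_0\ell$. By Eqs.~\eqref{noncrit} and \eqref{decay}, its norm on $|n|>d\ell$ is exponentially small in $\ell$.

The third part is what remains of the critical levels with $|\nu|>Y\ell$. Its squared norm is at most $C(Y\ell)^{-p_c}$.

Since $|x|\le2\kappa|y|$, we have $\Phi(x)=0$ for $|y|\le y_0$. We apply Eq.~\eqref{weak}, letting first $t\to\infty$ and then $Y\to\infty$. The result is
\begin{equation}\label{master}
\ell^{p_c}\sum_n\Phi(n/\ell)\,|\psi_n(t)|^2\to\sum_qA_q\int\Phi\!\left(\kappa y\,h(\theta)\right)\frac{d\mu_q}{|y|^{1+p_c}} .
\end{equation}

In case (a) this is Eq.~\eqref{profile} for bounded $\Phi$. It extends to polynomially bounded $\Phi$ by Eq.~\eqref{cone} and the compact support of the limit.

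In case (b), take $\Phi$ to be the indicator of $|x|>1$. The integral over $y$ equals $(2/p_c)[\kappa h(\theta)]^{p_c}$, which gives Eq.~\eqref{tail}. The convergence is uniform in $\ell$ because it holds for every admissible choice of $\ell(t)$.

\emph{Step 4: moments.} We have $\langle|n|^p\rangle_t=p\int_0^\infty\ell^{p-1}\mathcal P_t(\ell)\,d\ell$, where $\mathcal P_t\le1$. For $p<p_c$ this is bounded, by Eq.~\eqref{apriori}.

For $p>p_c$, Eq.~\eqref{apriori} shows that the sites $|n|\le d\sqrt t$ contribute at most $Cd^{\,p-p_c}t^{(p-p_c)/2}$. Letting $d\to0$, we may therefore put $\Phi(x)=|x|^p$ in Eq.~\eqref{profile}. The substitution $\theta=a_q/y^2$ gives Eq.~\eqref{Cp}. That integral converges because $h$ is bounded and $h(\theta)=O(\theta^{2/3})$ at zero.

For $p=p_c$, Eq.~\eqref{tail} shows that the range $t^\varepsilon\le\ell\le t^{1/2-\varepsilon}$ contributes $[2K+o(1)](\frac12-2\varepsilon)\ln t$. By Eqs.~\eqref{apriori} and \eqref{cone}, the remaining $\ell$ contribute at most $C\varepsilon\ln t+C$. Letting $\varepsilon\to0$ completes the proof of Eq.~\eqref{moments}.

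\end{document}
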